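\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Complex structures on products of spheres with many $4$-dimensional factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $(S^4)^r\times S^a\times S^b$ is a complex manifold for
every $r$ and all odd $a,b$. In particular, a single $2$-torus makes
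any product of $4$-spheres complex. Together with the recent complex
structures on $S^6$ and $S^2\times S^4$, this settles Yau's
integrability problem for all products of spheres which have no
even-dimensional factor of dimension $\geq 8$. The manifolds are leaf
spaces of holomorphic foliations. The main ingredient is a holomorphic
family of orthogonal complex structures on $\R^{2r+2}$, parametrized by
$(\PP_1)^r$, in which the orientations of $r$ given planes can be
reversed independently.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which products of spheres are complex manifolds? This question goes
back to Hopf and to Calabi and Eckmann. It is also a basic test of
Yau's problem \cite[Problem 52]{Yau93}, which asks whether every compact
almost complex manifold of real dimension at least $6$ admits a complex
structure.

The topological side has long been understood. A product of two or more
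spheres, one of which has odd dimension, is parallelizable
\cite{Ker56}. If its dimension is even, it is therefore almost complex.
A product of even-dimensional spheres is almost complex exactly when it
is a product of copies of $S^2$, $S^6$ and $S^2\times S^4$
\cite[Thm.~3.1]{Sut65}.

Products of two odd-dimensional spheres are complex by \cite{CE53}.
Complex structures have recently been constructed on $S^6$
\cite{AC26,Eng26} and on $S^2\times S^4$ \cite{GFL26,LLZ26}. As noted in
\cite{LLZ26}, this finishes the case where all factors have even
dimension. Mixed products remain. For these, Gao, Tang and Yan showed
that $S^4\times T^2$ is complex \cite{GTY26a}, answering the genus one
case of a question of Calabi \cite{Cal58}. They went on to treat
$S^4\times P$ for a class of manifolds $P$ which includes all
even-dimensional compact connected Lie groups \cite{GTY26b}.

Multiplying these examples together uses up a $2$-sphere or a pair of
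odd spheres for each factor $S^4$. For $2$-spheres this cannot be
avoided, by Sutherland's theorem. Our main result says that one pair of
odd spheres serves any number of $4$-spheres.

\begin{thm}\label{main}
For every $r\geq 1$ and all odd $a,b\geq 1$, the manifold
$$
(S^4)^r\times S^a\times S^b,
$$
with its standard smooth structure, admits a complex structure.
\end{thm}

We claim no novelty for $r=1$. To our knowledge the cases $r\geq 2$ were
open, beginning with $S^4\times S^4\times T^2$. The proof does not use
any of the recent constructions quoted above. Combining the theorem with
them gives the following.

\begin{cor}\label{class}
Let $P$ be a product of spheres of positive dimension with no factor
$S^{2k}$, $k\geq 4$. Then $P$ admits a complex structure if and only if
it admits an almost complex structure.
\end{cor}

\begin{proof}
Let $P$ be almost complex. If all factors have even dimension, apply
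\cite{Sut65} and the structures on $S^6$ and $S^2\times S^4$. Otherwise
the number of odd-dimensional factors is even and positive. Group two of
them with all the factors $S^4$, if there are any, and apply
theorem~\ref{main}. The other odd-dimensional factors pair up to
Calabi--Eckmann manifolds. What is left is a product of copies of $S^2$
and $S^6$.
\end{proof}

\begin{cor}
With the possible exception of $S^8\times T^2$, every almost complex
product of spheres of dimension at most $10$ is complex.
\end{cor}

\begin{proof}
The only other even-dimensional products which corollary~\ref{class}
leaves out are $S^8$, $S^{10}$ and $S^8\times S^2$. None of these is
almost complex.
\end{proof}

Several ideas in the proof come from elsewhere. Complex tori varying
along a twistor line were introduced by Blanchard \cite{Bla56}.
Degenerating families of tori are central to \cite{AC26} and
\cite{GTY26a}, and we describe the degenerations torically, following
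Mumford \cite{Mum72}. The topological model is Matsumoto's torus
fibration of $S^4$ \cite{Mat82}, which was used in complex geometry in
\cite{DKZ17}. As in \cite{CE53} and \cite{Mee00}, our manifolds are leaf
spaces.

The new step is to work over the base $(\PP_1)^r$ and to couple all the
$4$-spheres to the same two circle actions. This is done by a chain of
linear equations, patterned on the pairing of neighboring Majorana modes
in Kitaev's chain \cite{Kit01}.

\section{Setup and general results}

\subsection{Setup and outline of proof}

Fix $r\geq 1$, $a=2m-1$ and $b=2n-1$. We will construct a non-compact
threefold $W\to\PP_1$ with a fiber-preserving action of $\C^2$, and put
$$
Y:=(\C^m\setminus\{0\})\times(\C^n\setminus\{0\}),\qquad
Z:=W^r\times Y,\qquad B:=(\PP_1)^r .
$$
The group $\C^{2r+2}$ acts on $Z$ along the fibers of the projection
$\pi:Z\to B$.

We divide $Z$ by a real subspace of $\C^{2r+2}$ which depends on the
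point of $B$. Under a convex condition, called admissibility, the
quotient is a compact manifold whose diffeomorphism type does not depend
on the choice. One admissible choice splits as a product and gives
$(S^4)^r\times S^a\times S^b$. Another one is a holomorphic subbundle
and gives a complex manifold.

These three statements are formulated in section~\ref{sect:methods},
where the theorem is deduced from them. They are proved in
sections~\ref{sect:quot}--\ref{sect:hol}.

\subsection{The threefold $W$}

Let $\cT$ be the smooth toric surface with open torus
$\{(u,t)\}=(\C^*)^2$ whose maximal cones are spanned by $(k,1),(k+1,1)$
and by $(k,-1),(k+1,-1)$, for $k\in\Z$. It is covered by charts
$U_k^\pm\cong\C^2$ with coordinates
\begin{equation}\label{charts}
z=u\,t^{\mp k},\qquad z'=t^{\pm(k+1)}/u,\qquad zz'=t^{\pm1}.
\end{equation}
The function $t$ extends to a holomorphic map $\cT\to\PP_1$. Its fibers
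over $0$ and $\infty$ are infinite chains of rational curves, whose
nodes are the origins of the charts. All other fibers are $\C^*$.

The map $(u,t)\mapsto(tu,t)$ extends to an automorphism of $\cT$ which
sends $U^\pm_k$ to $U^\pm_{k\pm1}$. The automorphism
$$
\sigma(u,t,y):=(tu,t,y+1)
$$
of $\cT\times\C$ generates a free and properly discontinuous action,
because of the last coordinate. Let
$W_0:=(\cT\times\C)/\langle\sigma\rangle$. The group $\C^2$ acts on
$W_0$ by
\begin{equation}\label{action}
(\xi,\eta)\cdot(u,t,y)=(e^{i\xi}u,\,t,\,y+\eta).
\end{equation}
This action is transitive on the fibers over $\C^*$.

We modify $W_0$ along one fiber. On $\Delta:=\{|t-1|<\frac12\}$ let
$\log t$ be the principal branch, and let
$\lambda(t)=\frac1{2\pi i}\log(t-1)$. The formula
$$
\theta(u,t,y):=\bigl(e^{\lambda(t)\log t}\,u,\ t,\ y+\lambda(t)\bigr)
$$
defines an automorphism of $W_0|_{\Delta\setminus\{1\}}$, since
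replacing $\lambda$ by $\lambda+1$ composes it with $\sigma$. It commutes
with the $\C^2$-action.

Let $W$ be obtained by gluing $W_0|_{\PP_1\setminus\{1\}}$ to
$W_0|_\Delta$ via $\theta$. This is a connected complex threefold with a
holomorphic map $t:W\to\PP_1$ and a fiber-preserving holomorphic
$\C^2$-action. Write $W^\circ$ for its dense open part over $\C^*$.

\subsection{Height functions}

\begin{notation}
For $t\in\C^*$ put
$$
\ell(t)=-\log|t|,\qquad c(t)=\frac1{1+|\ell(t)|},\qquad
s(t)=\frac{\ell(t)}{1+|\ell(t)|}.
$$
The pair $(c,s)$ extends continuously to $\PP_1$, with value $(0,1)$ at
$0$ and $(0,-1)$ at $\infty$.
\end{notation}

\begin{lem}\label{height}
There are functions $\varphi,\psi:W^\circ\to\R$ with the following
properties.
\begin{enumerate}
\item For $w\in W^\circ$ over $t$ and $(\xi,\eta)\in\C^2$,
\begin{align*}
\varphi((\xi,\eta)\cdot w)&=\varphi(w)-c(t)\im\xi+s(t)\re\eta,\\
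\psi((\xi,\eta)\cdot w)&=\psi(w)+\im\eta .
\end{align*}
\item They are bounded on $C\cap W^\circ$ for every compact $C\subset W$.
\item For every $R$, the set $\{|\varphi|\leq R,\ |\psi|\leq R\}$ is
relatively compact in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
We first treat $W_0$. The functions
$$
\varphi_0=c(t)\log|u|+s(t)\re y,\qquad \psi_0=\im y
$$
are $\sigma$-invariant because $s=c\ell$, and they satisfy (1). Every
point has a representative with $0\leq\re y\leq 1$. So for (2) and (3)
it suffices to show that a subset of the open torus is relatively
compact in $\cT$ if and only if $c(t)\log|u|$ is bounded on it.

This is clear over compact subsets of $\C^*$. By the symmetry
$t\mapsto 1/t$ we may thus assume that $\ell\geq 1$. Suppose that
$|z|,|z'|\leq R$ in the chart $U_k^+$, where $R\geq 1$. Then
\eqref{charts} gives
$$
-(k+1)\ell-\log R\ \leq\ \log|u|\ \leq\ -k\ell+\log R ,
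$$
so that $|c\log|u||\leq|k|+1+\log R$. Conversely, if
$|c\log|u||\leq R$, then $|\log|u||\leq 2R\ell$. Hence
$-(k+1)\ell\leq\log|u|\leq-k\ell$ for some integer $k$ with
$|k|\leq 2R+1$. This says that $|z|,|z'|\leq 1$ in $U_k^+$, and so the
point lies in one of finitely many compact bidiscs.

Each of the two pieces of $W$ now carries a pair of such functions. By
(1), their difference on the overlap is a continuous function of
$t\in\Delta\setminus\{1\}$ alone. Patch the two pairs by a partition of
unity on $\PP_1$ subordinate to $\{\PP_1\setminus\{1\},\Delta\}$.
Property (1) is preserved. Over a neighborhood of any point of $\PP_1$,
the result differs from one of the two pairs by a bounded function.
Therefore (2) and (3) are preserved as well.
\end{proof}

\subsection{Admissible fields}

We write elements of $\C^{2r+2}$ as $(\xi,\eta,p)$ with
$\xi,\eta\in\C^r$ and $p\in\C^2$. The pair $(\xi_j,\eta_j)$ acts on the
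$j$-th factor $W$ of $Z$, and $p$ acts on $Y$ by
$$
p\cdot(w_1,w_2)=(e^{ip_1}w_1,e^{ip_2}w_2).
$$
Points of $B$ are denoted by $\mathbf t=(t_1,\dots,t_r)$.

A \emph{field} is a smooth map $K:B\to\operatorname{End}(\R^{2r+2})$. It
determines a real subbundle
$$
\cF_K:=\{(\mathbf t,\,K(\mathbf t)x+ix)\ :\ x\in\R^{2r+2}\}
\subset B\times\C^{2r+2}.
$$
Since $\pi$ is invariant, it also determines a smooth action of
$\R^{2r+2}$ on $Z$, the \emph{$K$-action}:
$$
x*\zeta:=\bigl(K(\pi(\zeta))x+ix\bigr)\cdot\zeta .
$$

\begin{defn}
Let $k_{jl}(\mathbf t)$ be the $\eta_j$-component of
$K(\mathbf t)e_{\xi_l}$, where $e_{\xi_l}$ is the standard basis vector.
Consider the $r\times r$ matrix
$$
A:=\diag\bigl(c(t_j)\bigr)-\diag\bigl(s(t_j)\bigr)\,(k_{jl}).
$$
The field $K$ is \emph{admissible} if
$A_{jj}>\sum_{l\neq j}|A_{jl}|$ for all $j$, everywhere on $B$.
\end{defn}

The admissible fields form a convex set. For each of them $A$ is
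strictly diagonally dominant, hence invertible.

\section{The main methods and the proof of the theorem}\label{sect:methods}

\begin{prop}[quotient argument]\label{quot}
If $K$ is admissible, then the $K$-action is free and proper, and the
quotient $X_K$ is a closed manifold. Its diffeomorphism type is
independent of $K$. If $\cF_K$ is a holomorphic subbundle of
$B\times\C^{2r+2}$, then $X_K$ has a complex structure for which
$Z\to X_K$ is holomorphic.
\end{prop}

\begin{prop}[splitting argument]\label{split}
There is an admissible field $K_0$ such that $X_{K_0}$ is diffeomorphic
to $(S^4)^r\times S^a\times S^b$.
\end{prop}

\begin{prop}[chain argument]\label{chain}
There is an admissible field $K_1$ such that $\cF_{K_1}$ is a
holomorphic subbundle.
\end{prop}

\begin{proof}[Proof of theorem~\ref{main}]
By propositions \ref{quot} and \ref{chain}, $X_{K_1}$ is a complex
manifold, and it is diffeomorphic to $X_{K_0}$. Now apply
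proposition~\ref{split}.
\end{proof}

\section{Proof of the quotient argument}\label{sect:quot}

Let $K'$ and $K''$ be admissible, and put $K_\tau=(1-\tau)K'+\tau K''$.
We treat these fields simultaneously. Let $\R^{2r+2}$ act on
$\hat Z:=Z\times[0,1]$, by the $K_\tau$-action on $Z\times\{\tau\}$.

On the dense invariant open set
$\hat Z^\circ:=(W^\circ)^r\times Y\times[0,1]$ define
$$
\Phi:=(\varphi_1,\dots,\varphi_r,\ \psi_1,\dots,\psi_r,\
\log\|w_1\|,\ \log\|w_2\|).
$$
Here $\varphi_j,\psi_j$ are the functions of lemma~\ref{height} on the
$j$-th factor. By part (1) of that lemma,
\begin{equation}\label{shift}
\Phi(x*\zeta)=\Phi(\zeta)+L(\mathbf t,\tau)\,x,\qquad
L=\begin{pmatrix}-A&*&*\\0&I_r&0\\0&0&-I_2\end{pmatrix}.
\end{equation}
The starred blocks are blocks of $K_\tau$ multiplied by
$\diag(s(t_j))$. Thus $L$ is continuous and invertible on the whole
compact space $B\times[0,1]$. Consequently there is a $\delta>0$ such
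that $|Lx|\geq\delta|x|$ everywhere.

\begin{lem}
The action on $\hat Z$ is proper and free, and its quotient is compact.
\end{lem}

\begin{proof}
Let $C\subset\hat Z$ be open and relatively compact. By
lemma~\ref{height}(2), we have $|\Phi|\leq R$ on $C\cap\hat Z^\circ$ for
some $R$. If $(x*C)\cap C$ is not empty, then this open set meets
$\hat Z^\circ$, and \eqref{shift} yields $\delta|x|\leq 2R$. So the
action is proper. It is free because $\R^{2r+2}$ has no non-trivial
compact subgroups.

By \eqref{shift}, every orbit in $\hat Z^\circ$ meets $\Phi^{-1}(0)$. By
lemma~\ref{height}(3), the closure $C_0$ of $\Phi^{-1}(0)$ in $\hat Z$ is
compact. The union of the orbits through $C_0$ is closed, since the
action is proper. It is also dense, and so it is all of $\hat Z$.
\end{proof}

The quotient of $\hat Z$ is therefore a compact manifold with boundary.
It is submersed onto $[0,1]$ with fibers $X_{K_\tau}$. By Ehresmann's
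theorem, $X_{K'}$ and $X_{K''}$ are diffeomorphic.

Finally, suppose that $\cF_K$ is holomorphic. Differentiating the action
of $\C^{2r+2}$ gives a holomorphic bundle map $\pi^*\cF_K\to TZ$. It is
injective because the $K$-action is free, and its image is the tangent
bundle to the orbits. The fibers of the submersion $Z\to X_K$ are thus
the leaves of a holomorphic foliation.

Small holomorphic transversals map diffeomorphically onto open subsets
of $X_K$. As the leaves are connected, the transition maps between these
charts are holonomy maps, and hence holomorphic. This proves
proposition~\ref{quot}.\qed

\section{Proof of the splitting argument}\label{sect:split}

\subsection{The split field}

Let $\kappa(t)=(|t|^2-1)/(|t|^2+1)$, a smooth function on $\PP_1$. For
real $(\xi,\eta,p)$ define
$$
K_0(\mathbf t)(\xi,\eta,p):=
\bigl(0,\ (\kappa(t_j)\xi_j)_{j},\ 0\bigr).
$$
Then $A=\diag(c(t_j)-s(t_j)\kappa(t_j))$. We have $s\kappa\leq 0$
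everywhere, and $s\kappa=-1$ at the two points where $c=0$. So $K_0$ is
admissible.

The $K_0$-action is a product. On $Y$ it is given by real dilations of
the two factors, with quotient $S^a\times S^b$. On each factor $W$, an
element $(\xi,\eta)\in\R^2$ acts as
\begin{equation}\label{real}
\bigl(i\xi,\ \kappa(t)\xi+i\eta\bigr)\in\C^2 .
\end{equation}
By proposition~\ref{quot}, the action \eqref{real} is free and proper,
$M:=W/\R^2$ is a closed $4$-manifold, and
$$
X_{K_0}=M^r\times S^a\times S^b .
$$

\subsection{The topology of $M$}

Consider the circle action on $W$ given by $\xi\in\R/2\pi\Z$ and
$\eta=0$ in \eqref{action}. It commutes with \eqref{real}, and so it
descends to $M$.

\begin{lem}\label{euler}
The circle has exactly two fixed points in $M$. In particular
$\chi(M)=2$.
\end{lem}

\begin{proof}
On $U_k^\pm$ the circle acts by $(z,z')\mapsto(e^{i\xi}z,e^{-i\xi}z')$.
Its fixed points in $\cT$ are therefore the nodes of the two chains. The
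shift permutes the nodes of each chain simply transitively. Hence the
fixed set in $W$ consists of two copies of the $y$-line $\C$, one over
$t=0$ and one over $t=\infty$. Since $\kappa=\mp1$ at these points, each
copy is a single orbit of \eqref{real}.

Conversely, suppose that an orbit of \eqref{real} is stable under the
circle. Then the circle acts on it through a continuous homomorphism
$S^1\to\R^2$, and so fixes it pointwise. This proves the first claim.
The second follows because a closed manifold with a circle action has
the same Euler characteristic as its fixed set.
\end{proof}

\begin{lem}\label{pi1}
The manifold $M$ is simply connected.
\end{lem}

\begin{proof}
As $W\to M$ is a principal $\R^2$-bundle, it suffices to show that
$\pi_1(W)$ is trivial. The complement of $W^\circ$ is a divisor, so
$\pi_1(W^\circ)\to\pi_1(W)$ is onto.

The map $(t,e^{2\pi iy}):W_0\to\PP_1\times\C^*$ is well defined, and
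$\theta$ multiplies its second component by $t-1$. We obtain a map from
$W$ to the $\C^*$-bundle of degree $\pm1$ over $\PP_1$, that is, to
$\C^2\setminus\{0\}$. The fibers of this bundle over $0$ and $\infty$
are the two punctured axes. Over their complement $(\C^*)^2$, the map is
a principal $\C^*$-bundle $W^\circ\to(\C^*)^2$. The fundamental group of
its fiber is generated by an orbit of the circle.

This orbit is null-homotopic in $W$, because $W$ is connected and the
circle has a fixed point. So $\pi_1(W)$ is a quotient of
$\pi_1((\C^*)^2)$, which is generated by small loops around the two
axes.

The curve $\{u=1,\ y=0\}$ is given by $z=1$, $y=0$ in
$U_0^\pm\times\C$. It therefore extends to a section of $W\to\PP_1$ near
$0$ and near $\infty$. Consequently both loops have lifts which bound
discs in $W$.
\end{proof}

By lemmas \ref{euler} and \ref{pi1}, $M$ is a homotopy $4$-sphere. It is
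therefore $h$-cobordant to $S^4$ \cite{Wal64}.

Let $Q$ be a closed connected manifold of dimension at least $2$ with
free abelian fundamental group. Multiplying the $h$-cobordism by $Q$
gives an $h$-cobordism of dimension at least $7$. The Whitehead group of
a free abelian group vanishes \cite{BHS64}. By the $s$-cobordism theorem
\cite{Mil66}, $M\times Q$ is diffeomorphic to $S^4\times Q$.

We may thus replace the factors $M$ of $X_{K_0}$ by $S^4$, one at a
time. This proves proposition~\ref{split}.\qed

\section{Proof of the chain argument}\label{sect:hol}

Admissibility forces $k_{jj}<0$ along $\{t_j=0\}$ and $k_{jj}>0$ along
$\{t_j=\infty\}$, whatever the other coordinates are. We therefore look
for a holomorphic family of complex structures in which each
$(\xi_j,\eta_j)$-plane changes its orientation independently of the
others.

\subsection{The chain of equations}

Write $t_j=t_j'/t_j''$ in homogeneous coordinates. In the $3r+1$
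unknowns $v_0,\dots,v_r$, $\alpha_1,\dots,\alpha_r$,
$\beta_1,\dots,\beta_r$, consider the linear system
\begin{equation}\label{system}
t_j''\,\alpha_j=t_j'\,(v_{j-1}-v_j),\qquad
t_j'\,\beta_j=t_j''\,(v_{j-1}+v_j),\qquad 1\leq j\leq r .
\end{equation}
To a solution we assign the vector $(\xi,\eta,p)\in\C^{2r+2}$ defined by
\begin{equation}\label{assign}
\xi_j+i\eta_j=\alpha_j,\qquad \xi_j-i\eta_j=\beta_j,\qquad
p=(iv_0,\ v_r).
\end{equation}
Let $F_{\mathbf t}\subset\C^{2r+2}$ be the space of vectors obtained in
this way.

\begin{lem}\label{isotropic}
The spaces $F_{\mathbf t}$ form a holomorphic subbundle
$F\subset B\times\C^{2r+2}$ of rank $r+1$. It is isotropic for the
quadratic form $\sum_j(\xi_j^2+\eta_j^2)+p_1^2+p_2^2$.
\end{lem}

\begin{proof}
The $j$-th pair of equations involves only $v_{j-1}$ and the three
unknowns $v_j,\alpha_j,\beta_j$. Its coefficient matrix with respect to
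these three is
$$
\begin{pmatrix}t_j'&t_j''&0\\-t_j''&0&t_j'\end{pmatrix},
$$
which has rank $2$ at every point of $\PP_1$. The system is block
triangular, so it has rank $2r$ everywhere. Its solutions thus form a
holomorphic vector bundle of rank $r+1$.

Suppose that a solution is sent to $0$ by \eqref{assign}. Then $v_0=0$
and $\alpha=\beta=0$. If $v_{j-1}=0$, then \eqref{system} reads
$t_j'v_j=t_j''v_j=0$. By induction all $v_j$ vanish. So \eqref{assign}
is injective on every fiber, and $F$ is a subbundle of rank $r+1$.

If all $t_j$ lie in $\C^*$, then $\alpha_j\beta_j=v_{j-1}^2-v_j^2$.
Summing over $j$ gives
$$
\sum_j(\xi_j^2+\eta_j^2)=v_0^2-v_r^2=-p_1^2-p_2^2 .
$$
Hence $F$ is isotropic over $(\C^*)^r$, and by continuity over $B$.
\end{proof}

An isotropic space contains no non-zero real vector. The imaginary part
$F_{\mathbf t}\to\R^{2r+2}$ is therefore an isomorphism, and $F=\cF_J$
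for a unique smooth field $J$. Isotropy of $Jx+ix$ means that $|Jx|=|x|$
and $\langle Jx,x\rangle=0$. So $J(\mathbf t)$ is orthogonal and
skew-symmetric, and $J^2=-I$. From now on put
$$
k_{jl}:=\langle Je_{\xi_l},e_{\eta_j}\rangle .
$$

\begin{lem}\label{boundary}
Along $\{t_j=0\}$ we have $k_{jj}=-1$, and along $\{t_j=\infty\}$ we
have $k_{jj}=1$. On both divisors $k_{jl}=0$ for $l\neq j$.
\end{lem}

\begin{proof}
If $t_j'=0$, then $\beta_j$ does not occur in \eqref{system}. So there
is a solution with $\beta_j=2i$ and all other unknowns zero. The
corresponding vector is $-e_{\eta_j}+ie_{\xi_j}$, whence
$Je_{\xi_j}=-e_{\eta_j}$.

If $t_j''=0$, take $\alpha_j=2i$ and all other unknowns zero. This gives
the vector $e_{\eta_j}+ie_{\xi_j}$, whence $Je_{\xi_j}=e_{\eta_j}$.

In both cases $k_{jl}=\mp\langle Je_{\xi_l},Je_{\xi_j}\rangle$, which
vanishes for $l\neq j$ because $J$ is orthogonal.
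\end{proof}

\subsection{Rescaling}\label{rescale}

For $\varepsilon>0$ let
$D_\varepsilon(\xi,\eta,p)=(\xi,\varepsilon\eta,p)$, and put
$$
K_1:=D_\varepsilon\,J\,D_\varepsilon^{-1}.
$$
Since $D_\varepsilon$ is a constant real matrix,
$\cF_{K_1}=D_\varepsilon F$ is again a holomorphic subbundle. The entries
of $K_1$ which enter into admissibility are $\varepsilon k_{jl}$. Thus
$K_1$ is admissible if and only if, for all $j$,
\begin{equation}\label{goal}
c(t_j)+\varepsilon\mu_j>0,\qquad\text{where}\quad
\mu_j:=-s(t_j)k_{jj}-|s(t_j)|\sum_{l\neq j}|k_{jl}| .
\end{equation}

The function $\mu_j$ is continuous on $B$ and does not depend on
$\varepsilon$. Where $\mu_j>0$, inequality \eqref{goal} holds for every
$\varepsilon$. By lemma~\ref{boundary}, $\mu_j=1$ at all points where
$c(t_j)=0$. On the compact set $\{\mu_j\leq0\}$ the function $c(t_j)$
therefore has a positive lower bound, while $\mu_j$ is bounded. So
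\eqref{goal} holds on all of $B$ when $\varepsilon$ is small enough.

This proves proposition~\ref{chain}, and with it
theorem~\ref{main}.\qed

\section{Some further remarks}

The construction gives many structures on the same manifold.

\begin{prop}
For every $r\geq1$, the manifold $(S^4)^r\times T^2$ carries infinitely
many pairwise non-biholomorphic complex structures.
\end{prop}

\begin{proof}
Take $a=b=1$, so that $Y=(\C^*)^2$. For $d\geq1$, pull $F$ back by the
map $(t_j)\mapsto(t_j^d)$. Lemma~\ref{boundary} remains true, and so the
rescaling of section~\ref{rescale} applies. We obtain a holomorphic
subbundle $\cF$, a complex structure $X_d$ on $(S^4)^r\times T^2$, and a
surjective holomorphic map $f:X_d\to B$ with connected fibers.

System \eqref{system} exhibits $F$ as the kernel of a surjection from a
trivial bundle onto $\bigoplus_j\cO_j(1)^{\oplus2}$, where $\cO_j(1)$ is
pulled back from the $j$-th factor. Hence
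$\det\cF=\cO_B(-2d,\dots,-2d)$.

On $U_k^\pm$ we have $\frac{du}u\wedge d(t^{\pm1})=dz\wedge dz'$. Wedge
product with the forms $\frac{du_j}{u_j}\wedge dy_j$ and
$\frac{dw_1}{w_1}\wedge\frac{dw_2}{w_2}$ therefore identifies
$\pi^*\omega_B$ with the canonical bundle $\omega_Z$. This identification
is invariant under $\sigma$, under $\theta$, and under the action of any
local holomorphic section of $B\times\C^{2r+2}$.

Contracting with a local frame of $\cF$ turns a local generator of
$\pi^*\omega_B$, pulled back from $B$, into a form which descends to a
generator of $\omega_{X_d}$. Consequently
$$
\omega_{X_d}=f^*(\omega_B\otimes\det\cF)=f^*\cO_B(-2d-2,\dots,-2d-2).
$$
Since $f_*\cO_{X_d}=\cO_B$, we get
$h^0(X_d,\omega_{X_d}^{-1})=(2d+3)^r$. These numbers are pairwise
distinct.
\end{proof}

We do not settle the problem for all products of spheres. Our method
rests on a torus fibration of $S^4$ in which the two fixed points of a
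circle action lie in different fibers. We know no substitute for this
fibration on $S^{2k}$, $k\geq4$. The smallest product of spheres which
we cannot decide is $S^8\times T^2$.

\begin{thebibliography}{GTY26b}

\bibitem[AC26]{AC26}
L.~Alp\"oge and Claude.
\newblock The $(3,4,\infty)$ modular family of 2-tori, completed at its
three special points, is a complex structure on $S^6$.
\newblock Preprint, \texttt{https://alpo.ge/s6.pdf}, 2026.

\bibitem[BHS64]{BHS64}
H.~Bass, A.~Heller and R.~G. Swan.
\newblock The Whitehead group of a polynomial extension.
\newblock {\em Publ. Math. IH\'ES}, 22:61--79, 1964.

\bibitem[Bla56]{Bla56}
A.~Blanchard.
\newblock Sur les vari\'et\'es analytiques complexes.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup.}, 73:157--202, 1956.

\bibitem[Cal58]{Cal58}
E.~Calabi.
\newblock Construction and properties of some 6-dimensional almost
complex manifolds.
\newblock {\em Trans. Amer. Math. Soc.}, 87:407--438, 1958.

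\bibitem[CE53]{CE53}
E.~Calabi and B.~Eckmann.
\newblock A class of compact, complex manifolds which are not algebraic.
\newblock {\em Ann. of Math.}, 58:494--500, 1953.

\bibitem[DKZ17]{DKZ17}
A.~J. Di~Scala, N.~Kasuya and D.~Zuddas.
\newblock Non-K\"ahler complex structures on $\R^4$.
\newblock {\em Geom. Topol.}, 21:2461--2473, 2017.

\bibitem[Eng26]{Eng26}
P.~Engel.
\newblock Complex structures on $S^6$.
\newblock arXiv:2609.38442, 2026.

\bibitem[GTY26a]{GTY26a}
M.~Gao, Z.~Tang and W.~Yan.
\newblock A complex structure on $T^2\times S^4$: the genus-one case of
Calabi's problem.
\newblock arXiv:2610.06067, 2026.

\bibitem[GTY26b]{GTY26b}
M.~Gao, Z.~Tang and W.~Yan.
\newblock Complex structures on products with $S^4$.
\newblock arXiv:2611.29987, 2026.

\bibitem[GFL26]{GFL26}
S.~Guo, E.~X. Fang and J.~Lu.
\newblock A complex structure on $S^2\times S^4$.
\newblock arXiv:2609.05504, 2026.

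\bibitem[Ker56]{Ker56}
M.~Kervaire.
\newblock Courbure int\'egrale g\'en\'eralis\'ee et homotopie.
\newblock {\em Math. Ann.}, 131:219--252, 1956.

\bibitem[Kit01]{Kit01}
A.~Yu. Kitaev.
\newblock Unpaired Majorana fermions in quantum wires.
\newblock {\em Physics-Uspekhi}, 44:131--136, 2001.

\bibitem[LLZ26]{LLZ26}
R.~Liang, C.~Liu and Y.~Zhang.
\newblock Remarks on the complex structures on $\PP^3$ and
$S^2\times S^4$.
\newblock arXiv:2608.29651, 2026.

\bibitem[Mat82]{Mat82}
Y.~Matsumoto.
\newblock On 4-manifolds fibered by tori.
\newblock {\em Proc. Japan Acad. Ser. A}, 58:298--301, 1982.

\bibitem[Mee00]{Mee00}
L.~Meersseman.
\newblock A new geometric construction of compact complex manifolds in
any dimension.
\newblock {\em Math. Ann.}, 317:79--115, 2000.

\bibitem[Mil66]{Mil66}
J.~Milnor.
\newblock Whitehead torsion.
\newblock {\em Bull. Amer. Math. Soc.}, 72:358--426, 1966.

\bibitem[Mum72]{Mum72}
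D.~Mumford.
\newblock An analytic construction of degenerating abelian varieties
over complete rings.
\newblock {\em Compositio Math.}, 24:239--272, 1972.

\bibitem[Sut65]{Sut65}
W.~A. Sutherland.
\newblock A note on almost complex and weakly complex structures.
\newblock {\em J. London Math. Soc.}, 40:705--712, 1965.

\bibitem[Wal64]{Wal64}
C.~T.~C. Wall.
\newblock On simply-connected 4-manifolds.
\newblock {\em J. London Math. Soc.}, 39:141--149, 1964.

\bibitem[Yau93]{Yau93}
S.-T. Yau.
\newblock Open problems in geometry.
\newblock In {\em Proc. Sympos. Pure Math.}, vol.~54, part~1, pages
1--28. Amer. Math. Soc., 1993.

\end{thebibliography}
\end{document}
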